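\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cobto}{\leadsto}

\begin{document}

\title{Lagrangian cobordism and slit disks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The study of Lagrangian cobordism goes back to Arnold~\cite{Ar}. In
the absence of further constraints the subject is governed by
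algebraic topology, by results of Eliashberg~\cite{El} and
Audin~\cite{Au}. Monotone cobordisms behave differently, as was first
seen by Chekanov~\cite{Ch}. The basic result about them is the main
theorem of Biran and Cornea in~\cite{BC1}: a monotone cobordism
$V: L\cobto (L_1,\ldots,L_k)$ expresses the Floer complex $CF(N,L)$ as
an iterated cone of the complexes $CF(N,L_i)$.

The purpose of this paper is to give a simpler proof of this theorem.
The known Floer theoretic proofs push a test Lagrangian across $V$ and
appeal to the invariance of Floer homology. Here nothing is moved. We
draw one circle $C$, enclosing area $A$, around the projection of $V$
and count holomorphic strips between $C\times N$ and $V$. Let
$\partial_r$ count the strips whose boundary passes $r$ times through
the lowest point of $C$. We will see that $\partial_0$ is triangular
and that
\begin{equation}\label{eq:main}
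   \partial_0^2=0, \qquad
   \partial_0\partial_1+\partial_1\partial_0=T^{A}\,\id .
\end{equation}
The term $T^A\,\id$ comes from the disk bounded by $C$, slit along an
end of $V$. The first identity produces the cones. The second shows
that the last map of the decomposition is a homotopy equivalence, and
exhibits its inverse and both homotopies.

\section{Main result}

We begin with the conventions, which are those of~\cite{BC1}. We then
state the theorem and compare the proof with earlier ones.

\subsection{Setting.}
Let $(M,\omega)$ be a closed connected symplectic manifold. Its
Lagrangian submanifolds are taken to be closed. We give $\C\times M$
the form $\tom=\omega_0\oplus\omega$, where $\omega_0$ is the standard
area form, and write $\pi:\C\times M\to\C$ for the projection. The
imaginary unit and the standard complex structure of $\C=\R^2$ are
both denoted by $\ii$. Chain complexes are ungraded and defined over
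the Novikov ring
$$\mathcal{A}=\Bigl\{\sum_{\nu} c_\nu T^{\lambda_\nu} \mid
c_\nu\in\Z_2,\ \lambda_\nu\in\R,\ \lambda_\nu\to\infty\Bigr\}.$$

\subsubsection{Monotonicity}
A Lagrangian is \emph{monotone} if, on disks with boundary on it, area
is a positive multiple of the Maslov index $\mu$. As in~\cite{BC1} the
term includes the requirement that every disk of positive area has
$\mu\geq 2$. A family of monotone Lagrangians is \emph{uniformly
monotone} if the mod $2$ number of holomorphic disks of Maslov index
$2$ through a generic point is the same for all of them and, when this
number is not zero, their monotonicity constants agree.

\subsubsection{Cobordisms}
Given Lagrangians $L,L_1,\ldots,L_k\subset M$, put $L_{k+1}=L$ and
consider the rays
$$\ell_i=(-\infty,0]\times\{i\}\quad (1\leq i\leq k), \qquad
\ell_{k+1}=[1,\infty)\times\{1\}.$$
A \emph{cobordism} $V:L\cobto(L_1,\ldots,L_k)$ is a Lagrangian
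submanifold of $\C\times M$ which is the union of a compact part,
lying over $[0,1]\times\R$, and of the ends $\ell_i\times L_i$,
$1\leq i\leq k+1$. It need not be connected or orientable.

\subsection{Statement of the result.}
Whenever we write $CF(N,L_i;J)$ it is understood that $N$ is
transverse to $L_i$. The definition of this complex and the meaning of
``generic'' are recalled in~\S\ref{sb:floer}.

\begin{thm}[{\cite[Theorem 2.2.1]{BC1}}]\label{t:main}
   Let $V:L\cobto(L_1,\ldots,L_k)$ be a monotone cobordism. Let
   $N\subset M$ be a Lagrangian for which the family
   $L,L_1,\ldots,L_k,N$ is uniformly monotone, and let $J$ be generic.
   \begin{itemize}
     \item[i.] There are chain complexes $K_1=0,K_2,\ldots,K_{k+1}$
      and chain maps
      $$m_i:CF(N,L_i;J)\longrightarrow K_i, \qquad 1\leq i\leq k+1,$$
      such that $K_{i+1}$ is the cone of $m_i$ for $i\leq k$, and
      $$h=m_{k+1}:CF(N,L;J)\longrightarrow K_{k+1}$$
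      is a chain homotopy equivalence, hence a quasi-isomorphism.
     \item[ii.] These maps are determined by $V$ up to chain homotopy
      and multiplication by powers of $T$. Precisely, if $K'_i$,
      $m'_i$ come from other auxiliary choices, then there are
      $a_i\in\R$ and chain isomorphisms $\Psi_i:K_i\to K'_i$ with
      $\Psi_i\circ m_i$ chain homotopic to $T^{a_i}m'_i$. Moreover,
      $\Psi_{i+1}$ is the map of cones induced by $\Psi_i$, $T^{a_i}$
      and this homotopy.
   \end{itemize}
\end{thm}

The zero complex is numbered here as in~\cite[\S 7.3]{BC1}. The
isomorphisms $\Psi_i$ are needed to make sense of ii, because the
target of $m_i$ is built from the preceding maps.

\subsection{Comments on the proof and on earlier work}

The proof in~\cite{BC1} sets up Floer homology for pairs of
non-compact Lagrangians and shows that it is invariant under
horizontal isotopies. This uses moving boundary conditions and
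corrected Novikov weights. The theorem follows by comparing two test
Lagrangians $\gamma\times N$, with $\gamma$ passing above or below
$V$. Isotopies of test curves also underlie the categorical versions
of the theorem in~\cite{BC2}, in Tanaka's work~\cite{Ta}, where the
isotopy is compactly supported, and in Bosshard's~\cite{Bo}. There is
a sheaf theoretic analogue in~\cite{AIL}. We do not treat these
extensions.

Even with a compactly supported isotopy, that method needs the Floer
complexes of the two test Lagrangians, comparison maps in both
directions, and homotopies for their two compositions. Our proof of i
uses a single Cauchy--Riemann equation with fixed boundary conditions,
and no invariance theorem. It also needs no transversality or gluing
theorem for holomorphic disks in $\C\times M$, and no count of disks
on $V$. Only one bubble matters, and the strips near it are given by a
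formula (Lemma~\ref{l:slit}). For ii we use one continuation map,
which is invertible because it is triangular.

Several ingredients are borrowed. Controlling curves through their
planar projection is due to Chekanov~\cite{Ch}, and deducing
triangularity from it is due to Biran and Cornea~\cite{BC1}. That
disks of Maslov index $2$ contribute a multiple of the identity to the
square of the Floer differential was found by Oh~\cite{Oh2}, and
\eqref{eq:main} is an instance of this phenomenon. Multiplicities of
regions, base points and disks bubbling off along a circle are
familiar from Heegaard Floer theory~\cite{OS}. Closest to our set-up
is the introduction of Miller's paper~\cite{Mi}. There a closed curve
around a cobordism, with arrows running counterclockwise between the
ends, motivates an algebraic theory built on Kontsevich's cyclic
description of exact triangles (see~\cite{Se}). For the construction
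of the maps and homotopies that discussion refers to Biran and Cornea.
What we add is a direct proof of~\eqref{eq:main}, and with it of the
theorem. No result of~\cite{BC1} is used.

\section{A quick review of holomorphic strips}

This section fixes notation and lists the analytic facts that we
quote.

\subsection{The Floer complex}\label{sb:floer}
Let $\Lambda_0,\Lambda_1$ be properly embedded Lagrangians in a
symplectic manifold $X$, meeting transversely in finitely many points.
Let $J=\{J_t\}_{t\in[0,1]}$ be a family of compatible almost complex
structures. A \emph{strip} from $x$ to $y$, where
$x,y\in\Lambda_0\cap\Lambda_1$, is a finite energy solution
$u:\R\times[0,1]\to X$ of
$$\partial_s u+J_t(u)\partial_t u=0,\qquad u(s,0)\in\Lambda_0,\quad
u(s,1)\in\Lambda_1,$$
which tends to $x$ as $s\to-\infty$ and to $y$ as $s\to+\infty$. Its
energy equals its symplectic area. Its \emph{index} is that of the
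linearized operator, and it is \emph{regular} if this operator is
onto. Constant strips are regular of index $0$. Non-constant regular
strips have index at least $1$, and are counted modulo translation in
$s$.

The complex $CF(N,L_i;J)$ is the free $\mathcal{A}$-module on
$N\cap L_i$. Its differential $d_i$ counts the strips $u$ of index $1$
with weight $T^{\omega(u)}$. For a uniformly monotone pair and generic
$J$, all strips are regular and $d_i^2=0$, see~\cite{Oh1,Oh2}. These
two properties, for $1\leq i\leq k+1$, are all that we require of $J$.
As in~\cite{BC1}, $J$ is allowed to depend on $t$.

\subsection{Transversality, compactness and gluing}\label{sb:facts}
The following standard facts do not involve monotonicity.

\smallskip
\noindent{\bf A}. \emph{Transversality}~\cite{FHS,Oh3}. Let
$O\subset[0,1]\times X$ be open. After a generic perturbation of $J$
which leaves it unchanged outside $O$, every non-constant strip with
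$(t,u(s,t))\in O$ for some $(s,t)$ is regular.

\smallskip
\noindent{\bf B}. \emph{Line bundles}~\cite[\S\S 11, 13]{Se}. A real
linear Cauchy--Riemann operator on a complex line bundle over
$\R\times[0,1]$, with totally real boundary conditions and
non-degenerate ends, is onto if its index is non-negative. (Counting
zeros shows that such an operator has index at least $1$ if it has a
kernel. Apply this to the adjoint.)

\smallskip
\noindent{\bf C}. \emph{Compactness}~\cite{Oh1,Oh4}. Consider a
sequence of strips from $x$ to $y$, of bounded area and with images in
a fixed compact set. A subsequence converges modulo translations to a
chain of strips from $x$ to $y$ with bubbles attached. The bubbles are
$J_t$-holomorphic spheres, $J_0$-holomorphic disks on $\Lambda_0$ and
$J_1$-holomorphic disks on $\Lambda_1$. Homotopy classes are preserved
in the limit. In particular area and index are additive, a disk
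contributing $\mu$ to the index and a sphere $\mu=2c_1$. If the chain
consists of one strip, the convergence is uniform outside any
neighborhood of the points where bubbles are attached.

\smallskip
\noindent{\bf D}. \emph{Gluing of strips}~\cite{Fl,Oh4}. If all strips
are regular, those of index $2$ form a $1$-manifold modulo
translation. Each chain of two strips of index $1$ is the limit of
exactly one end of this manifold.

\smallskip
In~\S\ref{s:unique} we also use the versions of these facts for
structures $J^s_t$ that depend on $s$ and converge exponentially as
$s\to\pm\infty$. The perturbation in {\bf A} then takes place on
$\R\times O$ and keeps the two limits. Solutions are no longer taken
modulo translation, and in {\bf D} a solution of index $0$ and a strip
of index $1$ glue to one end of the space of solutions of index $1$.

\section{Slit disks and the proof of
  Theorem~\ref{t:main}~i}\label{s:exist}

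We first describe the strips to be counted and their planar
projections. We then determine those that are close to a certain
bubble, and deduce~\eqref{eq:main}.

\subsection{The circle}\label{sb:circle}
Choose closed disks $B\subset\Int D$ in $\C$, centered at $0$, so that
$\Int B$ contains the projection of the compact part of $V$ and the
initial points of the rays. Let $C=\partial D$ and let $A$ be the area
of $D$. Each ray $\ell_i$ crosses $C$ transversely at one point $z_i$.
The rays cut $\Int D\setminus B$ into open sectors $S_0,\ldots,S_k$.
Here $S_l$ lies between $\ell_l$ and $\ell_{l+1}$ for $l\geq 1$, and
$S_0$ is the sector at the bottom, see Figure~\ref{f:circle}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.95]
   \draw (-4.2,0.35)--(0,0.35);
   \draw (-4.2,1.05)--(0,1.05);
   \draw (0,0.35)--(4.2,0.35);
   \filldraw[fill=gray!20] (0,0) circle (1.5);
   \draw[thick] (0,0) circle (2.6);
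   \draw[thick,->] (60:2.6) arc (60:75:2.6);
   \fill (-2.576,0.35) circle (2pt) node[below left] {$z_1$};
   \fill (-2.378,1.05) circle (2pt) node[above left] {$z_2$};
   \fill (2.576,0.35) circle (2pt) node[below right] {$z_3$};
   \node[left] at (-4.2,0.35) {$\ell_1$};
   \node[left] at (-4.2,1.05) {$\ell_2$};
   \node[right] at (4.2,0.35) {$\ell_3$};
   \node at (0,0) {$B$};
   \node at (0,-2.05) {$S_0$};
   \node at (-1.9,0.7) {$S_1$};
   \node at (0,2.05) {$S_2$};
   \node at (2.2,2.0) {$C$};
\end{tikzpicture}
\end{center}
\caption{The projections of $V$ and of $C\times N$ when $k=2$.}
\label{f:circle}
\end{figure}

The Lagrangians $\Lambda_0=C\times N$ and $\Lambda_1=V$ meet
transversely at the points $(z_i,p)$, $p\in N\cap L_i$. These points
form a basis of the module
$$E=CF(N,L_1;J)\oplus\cdots\oplus CF(N,L_{k+1};J).$$
We use $\tom$-compatible families $\tJ=\{\tJ_t\}$ on $\C\times M$ such
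that
\begin{equation}\label{eq:split}
   \tJ_t=\ii\oplus J_t \quad\text{outside}\quad
   O=(\tfrac12,1]\times\Int B\times M .
\end{equation}

\subsection{Projections of strips}
Let $u$ be a strip for $(C\times N,V;\tJ)$ from a point over $z_j$ to
a point over $z_i$, and put $v=\pi\circ u$. Let $n_l(u)$ be the
algebraic number of times the path $s\mapsto v(s,0)$ passes
counterclockwise through the midpoint of the arc of $C$ bordering
$S_l$. This path runs in $C$ from $z_j$ to $z_i$, so
\begin{equation}\label{eq:mult}
   n_l(u)-n_0(u)=
   \begin{cases}
      1 & \text{if } i\leq l<j,\\
      -1 & \text{if } j\leq l<i,\\
      0 & \text{otherwise.}
   \end{cases}
\end{equation}

\begin{lem}\label{l:degree}
   The image of $v$ lies in $D$, and $n_l(u)\geq 0$ for all $l$. If
   $n_0(u)=0$, then either $i<j$, or $i=j$ and $v$ is constant.
\end{lem}

\begin{proof}
   Add the two ends to $\R\times[0,1]$, so that $v$ becomes a
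   continuous map of a closed disk, with boundary values in
   $C\cup B\cup\bigcup_l\ell_l$. The degree of $v$ is constant on each
   component of the complement of this set. The components outside $D$
   are unbounded, so there it is $0$. Crossing $C$, we find that it is
   $n_l(u)$ on $S_l$. By~\eqref{eq:split},
   \begin{equation}\label{eq:jac}
      \text{at each point where } v\notin B,
      \text{ either } \det dv>0 \text{ or } dv=0 .
   \end{equation}
   Thus, at a regular value in one of these components, the degree is
   the number of preimages. Hence $n_l(u)\geq0$.

   Let $U\subset\C\setminus B$ be an open set on which the degree
   vanishes almost everywhere. Then $dv=0$ on $v^{-1}(U)$. Otherwise,
   by~\eqref{eq:jac}, the image of $v$ would contain an open subset of
   $U$, and by Sard's theorem almost all its points would have
   positive degree. So the fibers of $v$ over $U$ are open and closed,
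   and $v$ either is constant or misses $U$. Since $v(s,0)\in C$, the
   choice $U=\C\setminus D$ shows that $v$ maps into $D$.

   Suppose that $n_0(u)=0$. By~\eqref{eq:mult}, $i>j$ would give
   $n_j(u)=-1$, which is impossible. If $i=j$, all the $n_l(u)$
   vanish, and the choice $U=\C\setminus B$ shows that $v$ is
   constant.
\end{proof}

\subsection{Regularity and bubbles}
The Lagrangian $C\times N$ is in general not monotone. The second part
of the next lemma takes the place of monotonicity.

\begin{lem}\label{l:regular}
   For generic $\tJ$ satisfying~\eqref{eq:split} all strips are
   regular. Every non-constant bubble has $\mu\geq2$. A bubble on
   $C\times N$ with $\mu=2$ whose boundary winds non-trivially around
   $C$ is a parametrization of $D\times\{p\}$ for some $p\in N$.
\end{lem}

\begin{proof}
   The strips that enter $O$ are covered by {\bf A}. If $u$ does not
   enter $O$, then $u(\cdot,1)$ stays in a single end
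   $\ell_j\times L_j$. So $u=(v,w)$, where $v$ is a strip for
   $(C,\ell_j;\ii)$ and $w$ is a strip for $(N,L_j;J)$, and the
   linearized operator is the direct sum of those of $v$ and $w$. The
   second is onto by the choice of $J$. The map $v$ is homotopic to
   the constant strip at $z_j$ with $n_0(u)$ copies of $D$ attached.
   Its index is therefore $2n_0(u)\geq0$, and its operator is onto by
   {\bf B}.

   A non-constant bubble has positive area. For disks on $V$ the
   inequality $\mu\geq2$ follows from the monotonicity of $V$. For
   spheres it follows from that of $N$, by means of the map
   $\pi_2(\C\times M)=\pi_2(M)\to\pi_2(M,N)$. Finally,
   $\tJ_0=\ii\oplus J_0$ everywhere. A disk on $C\times N$ is thus a
   pair $(v,w)$ of holomorphic disks, and its Maslov index is
   $2\deg v+\mu(w)$. Each summand is $0$ if the corresponding disk is
   constant and at least $2$ otherwise. This gives the remaining
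   claims.
\end{proof}

Fix such a $\tJ$. By Lemma~\ref{l:degree} all strips lie in the
compact set $D\times M$, so {\bf C} applies. By Lemma~\ref{l:regular}
a sequence of strips of index $1$ can neither break nor bubble. Hence,
modulo translation, there are finitely many such strips below any
given area. For $r=0,1$ we may therefore define $\partial_r:E\to E$ by
$$\partial_r x=\sum_y\sum_u T^{\tom(u)}\,y,$$
where $u$ runs over the strips from $x$ to $y$ with index $1$ and
$n_0(u)=r$.

By Lemma~\ref{l:degree}, $\partial_0$ maps $CF(N,L_j;J)$ into
$\bigoplus_{i\leq j}CF(N,L_i;J)$, and its diagonal entries count the
strips $(z_j,w)$. Such a strip has the same index and area as $w$.
Thus \emph{$\partial_0$ is upper triangular with diagonal entries
$d_1,\ldots,d_{k+1}$}.

\subsection{Slit disks}
For an intersection point $x=(z_j,p)$, let $b_x$ denote the constant
strip at $x$ with the bubble $D\times\{p\}$ attached at
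$(s,t)=(0,0)$.

\begin{lem}\label{l:slit}
   There is a continuous family $u_\epsilon$,
   $0<\epsilon<\epsilon_0$, of strips from $x$ to $x$, pairwise
   distinct modulo translation, which converges to $b_x$ as
   $\epsilon\to0$. These strips have index $2$, area $A$ and $n_0=1$.
   Any sequence of strips converging to $b_x$ eventually consists of
   translates of strips $u_{\epsilon}$, with $\epsilon\to0$.
\end{lem}

\begin{proof}
   The line containing $\ell_j$ meets $C$ at $z_j$ and at a second
   point $z^*$. Let $\chi$ be a M\"obius map from the upper half plane
   onto $\Int D$ with $\chi(0)=z_j$ and $\chi(\infty)=z^*$. The chord
   from $z_j$ to $z^*$ corresponds to a ray $e^{\ii\alpha}\R_+$, with
   $0<\alpha<\pi$. Write $\zeta=s+\ii t$ and put
   $$f(\zeta)=\frac{e^{\alpha\zeta}}{1-e^{\pi\zeta}},\qquad
   u_\epsilon(\zeta)=\bigl(\chi(\epsilon f(\zeta)),\,p\bigr).$$
   On $\R\times[0,1]$ the function $f$ has no zero and has a single
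   pole, which is simple, at $\zeta=0$. It is real for $t=0$, lies in
   $e^{\ii\alpha}\R_+$ for $t=1$, and decays exponentially as
   $s\to\pm\infty$. Moreover,
   $$|1-e^{\pi\zeta}|^2\operatorname{Im}f(\zeta)
   =e^{\alpha s}\bigl(\sin\alpha t+e^{\pi s}\sin(\pi-\alpha)t\bigr)
   \geq0 .$$
   As $f$ is bounded for $t\geq\frac12$, for small $\epsilon$ the map
   $\chi(\epsilon f)$ sends this half of the domain close to $z_j$,
   and so outside $B$. By~\eqref{eq:split}, $u_\epsilon$ is then a
   strip. (It covers $D\times\{p\}$ with a short slit along $\ell_j$.)
   The pole fixes the translation and the residue determines
   $\epsilon$, so these strips are distinct. As $\epsilon\to0$ we have
   $\epsilon f\to0$ away from $0$ and
   $\epsilon f(\epsilon\zeta)\to-1/(\pi\zeta)$. So $u_\epsilon\to b_x$,
   which also gives the index, the area and $n_0$.

   Conversely, let $u$ be a late term of a sequence converging to
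   $b_x$. It has area $A$ and $n_0(u)=1$, and it is close to $x$ for
   $t\geq\frac12$. So it does not enter $O$, and $u=(v,w)$ as in the
   proof of Lemma~\ref{l:regular}. The map $v$ has degree $1$ over
   $\Int D\setminus\ell_j$ and hence has area $A$. Therefore $w$ has
   area $0$, that is, $w\equiv p$.

   Consider the meromorphic function $F=\chi^{-1}\circ v$. Since $v$
   maps into $D$, we have $\operatorname{Im}F\geq0$. Consequently $F$
   has no interior pole, and a pole on the line $t=0$ is simple and is
   a counterclockwise passage of $v(\cdot,0)$ through $z^*$. There is
   no pole on the line $t=1$, where $v$ is close to $z_j$. As
   $v(\cdot,0)$ winds once around $C$, there is exactly one pole, and
   we translate it to $0$.

   The quotient $F/f$ is now holomorphic on $\R\times[0,1]$ and real
   on both boundary lines. By reflection it extends to an entire
   function of period $2\ii$, that is, to a holomorphic function of
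   $\xi=e^{\pi\zeta}\in\C^*$. Since $F$ is bounded near the two ends,
   this function is $O(|\xi|^{-\alpha/\pi})$ at $0$ and
   $O(|\xi|^{1-\alpha/\pi})$ at $\infty$. Both singularities are
   therefore removable and $F/f$ is a real constant $\epsilon$. It is
   positive because $F\not\equiv0$ and $\operatorname{Im}F\geq0$. It
   tends to $0$ along the sequence because $\sup_s|F(s+\ii)|$ does.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}~i}

\begin{prop}\label{p:identity}
   We have $\partial_0^2=0$ and
   $\partial_0\partial_1+\partial_1\partial_0=T^A\,\id$.
\end{prop}

\begin{proof}
   Fix intersection points $x,y$, a number $a>0$ and $r\in\{0,1\}$.
   Let $\mathcal{M}$ be the $1$-manifold of strips from $x$ to $y$,
   modulo translation, with index $2$, area $a$ and $n_0=r$. By
   {\bf C} and Lemma~\ref{l:regular}, a divergent sequence in
   $\mathcal{M}$ has a subsequence converging to one of the following:
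   \begin{itemize}
     \item[a.] a chain of two strips of index $1$;
     \item[b.] a constant strip with exactly one non-constant bubble,
      which has $\mu=2$. This requires $x=y$.
   \end{itemize}
   The number $n_0$ is additive and non-negative. So by {\bf D} the
   number of ends of type a is, modulo $2$, the coefficient of $T^ay$
   in $\partial_0^2x$ if $r=0$, and in
   $(\partial_0\partial_1+\partial_1\partial_0)x$ if $r=1$.

   If $x\neq y$ there are no other ends and this coefficient is $0$.

   If $x=y=(z_j,p)$ and $r=0$, we do not need $\mathcal{M}$. By
   triangularity the coefficient equals that of $T^ap$ in
   $d_j^2\,p=0$.

   Let $x=y$ and $r=1$. In a limit of type b the winding around $C$
   must be carried by the bubble. By Lemma~\ref{l:regular} the limit
   is $b_x$, and $a=A$. By Lemma~\ref{l:slit}, $\mathcal{M}$ has
   exactly one end of type b if $a=A$, and it has none otherwise. The
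   total number of ends is even, so the coefficient is $1$ for $a=A$
   and $0$ for $a\neq A$.
\end{proof}

Put $K_i=\bigoplus_{j<i}CF(N,L_j;J)$ for $1\leq i\leq k+2$. These are
subcomplexes of $(E,\partial_0)$, with $K_1=0$ and $K_{k+2}=E$. On
$K_{i+1}=K_i\oplus CF(N,L_i;J)$ we have
$$\partial_0=\begin{pmatrix}\partial_{K_i}&m_i\\0&d_i\end{pmatrix},$$
and this defines $m_i$. The identity $\partial_0^2=0$ says that $m_i$
is a chain map, and $K_{i+1}$ is its cone.

Let $h=m_{k+1}$, $\delta=\partial_{K_{k+1}}$ and $d=d_{k+1}$. On
$E=K_{k+1}\oplus CF(N,L;J)$ write
$$\partial_0=\begin{pmatrix}\delta&h\\0&d\end{pmatrix},\qquad
T^{-A}\partial_1=\begin{pmatrix}P&*\\g&Q\end{pmatrix}.$$
Three of the entries of the second identity in
Proposition~\ref{p:identity} read
$$dg=g\delta,\qquad hg=\id+\delta P+P\delta,\qquad gh=\id+dQ+Qd .$$
Thus $g$ is a chain map and a homotopy inverse of $h$. \qed

\section{Auxiliary choices and the proof of
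  Theorem~\ref{t:main}~ii}\label{s:unique}

The construction depends on a triple $(B,D,\tJ)$. Let $(B',D',\tJ')$
be another one, with differential $\partial'_0$ on $E$. It is enough
to find an upper triangular chain map
$\Psi:(E,\partial_0)\to(E,\partial_0')$ with diagonal entries
$T^{a_i}\,\id$. Indeed, its restrictions $\Psi_i:K_i\to K'_i$ are then
isomorphisms, and writing
$$\Psi_{i+1}=\begin{pmatrix}\Psi_i&\eta_i\\0&T^{a_i}\end{pmatrix}
\quad\text{we get}\quad
\Psi_im_i+T^{a_i}m'_i=\partial_{K'_i}\eta_i+\eta_id_i .$$

Maps of this form can be composed and inverted, so we may assume
$B=B'$. To see this, use the case $B=B'$ to replace both $D$ and $D'$
by one large disk. The smaller of $B,B'$ can then be replaced by the
larger without changing the strips or the differential.

\subsection{Changing the circle}
Choose an orientation preserving diffeomorphism $\phi$ of $\C$ which
is the identity on $B$, preserves each ray and maps $D$ onto $D'$.
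(Take the flow of a vector field which vanishes on $B$, is tangent to
the rays, and has radial component depending only on $|z|$.) Then
$\Phi=\phi\times\id$ preserves $V$ and maps $C\times N$ to
$C'\times N$. The family $\tJ''=\Phi^*\tJ'$ equals $\tJ'$ over $B$ and
equals $\phi^*\ii\oplus J_t$ outside $O$. In particular it is
$\tom$-compatible. The map $u\mapsto\Phi\circ u$ identifies the strips
for $(C\times N,V;\tJ'')$ with those for $(C'\times N,V;\tJ')$,
preserving regularity, the index and the numbers $n_l$.

Let $\partial_0''$ be defined like $\partial_0$, using $\tJ''$. It
differs from $\partial'_0$ only in the weights. Put
$$a_i=\sum_{1\leq l<i}
\bigl(\operatorname{area}(S_l)-\operatorname{area}(S'_l)\bigr).$$
Let $u$ be a $\tJ''$-strip with $n_0(u)=0$, from a point over $z_j$ to
a point over $z_i$. The form $\phi^*\omega_0-\omega_0$ vanishes on
$B$, while $\pi\circ u$ has degree $n_l(u)$ over $S_l$ and degree $0$
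outside $D$. By~\eqref{eq:mult},
$$\tom(\Phi\circ u)-\tom(u)=\sum_l n_l(u)
\bigl(\operatorname{area}(S'_l)-\operatorname{area}(S_l)\bigr)
=a_i-a_j .$$
So the diagonal map $R$ with entries $T^{a_i}$ satisfies
$R\,\partial_0''=\partial'_0R$.

\subsection{Changing the almost complex structure}
Join $\tJ$, at $s=-\infty$, to $\tJ''$, at $s=+\infty$, by compatible
families $\tJ^s$ which outside $O$ have the form $\jj^s\oplus J_t$.
Here $\jj^s$ is a positively oriented complex structure on the plane.
(Interpolate the associated metrics linearly and use the polar
decomposition.) Perturb generically on $\R\times O$, and consider the
finite energy solutions of
$$\partial_su+\tJ^s_t(u)\,\partial_tu=0,\qquad
u(s,0)\in C\times N,\quad u(s,1)\in V .$$
Their energy still equals their area. Lemma~\ref{l:degree} holds for
them, because its proof uses the equation only through~\eqref{eq:jac}.
The proof of Lemma~\ref{l:regular}, with $\jj^s$ in place of $\ii$,
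shows that all solutions are regular and that all non-constant bubbles
have $\mu\geq2$. Hence there is no bubbling in index $0$ or $1$.

Let $\Theta:E\to E$ count the solutions of index $0$ with $n_0=0$,
with weight $T^{\tom(u)}$. By {\bf C} and {\bf D}, the ends of the
spaces of solutions of index $1$ with $n_0=0$ give
$\Theta\,\partial_0=\partial_0''\,\Theta$. By Lemma~\ref{l:degree},
$\Theta$ is upper triangular, and its diagonal entries count the
solutions $(z_j,w)$ where $w$ is a strip of index $0$ for $(N,L_j;J)$.
These $w$ are exactly the constant strips, so each diagonal entry is
the identity. The map $\Psi=R\,\Theta$ has the required form, and the
proof of Theorem~\ref{t:main} is complete. \qed

\begin{rem}
   One may vary $J$ as well, by using $\jj^s\oplus J^s_t$ outside $O$
   for a generic path $J^s$. The argument is unchanged, except that
   the diagonal entries of $\Theta$ become the usual continuation maps
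   between the complexes $CF(N,L_i;J^{\pm\infty})$.
\end{rem}

\end{document}
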